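\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\R{\mathbb{R}}
\newcommand\A{\mathcal{A}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erf}{erf}
\numberwithin{equation}{section}

\begin{document}
\title[Asymptotically sharp $C^1$-estimates]{Asymptotically Sharp $C^1$-estimates by Weighted Geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
For $L=\frac12\Delta+Z$ we bound $du$ at the centre of a geodesic ball explicitly in terms of $\sup|u|$ and $\sup|Lu|$. The bound improves that of Cheng, Thalmaier and Thompson for all values of the parameters, needs only one of their two curvature assumptions, and is optimal up to an absolute factor. Under a Ricci lower bound, we show that the ratio of the best possible bound to that of the space form tends to one whenever the parameters leave every compact set. The exact comparison with the space form is false in all dimensions $n\geq4$.
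\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $M$ be a complete connected Riemannian manifold of dimension $n\geq2$, with distance $\rho$. Given a smooth vector field $Z$, put $L:=\frac12\Delta+Z$ and $\Ric^Z:=\Ric-2\nabla Z$. We ask how large $|du|(o)$ can be if $u$ is $C^2$ on the ball $B=B(o,r)$ and
\begin{equation}\label{eq:hyp}
|u|\leq a,\quad |2Lu|\leq b,\quad |2Z|\leq z,\quad \Ric\geq-K_0,\quad \Ric^Z\geq-K_Z\qquad\text{on }B.
\end{equation}
Here $a>0$ and $b,z,K_0,K_Z\geq0$. G\"uneysu and Pigola \cite{GP} gave an answer involving sectional curvature. Cheng, Thalmaier and Thompson \cite{CTT} then deduced from Bismut's formula that, for each $\delta>0$,
\begin{equation}\label{eq:ctt}
|du|(o)\leq C_0\Big(\frac{2\delta}{r}\,a+\frac{r}{2\delta}\,b\Big),\qquad C_0:=\exp\frac{(c_0+K_Z)r^2}{8\delta^2},
\end{equation}
where $c_0:=\frac{\pi}{2r}\big(z+\sqrt{(n-1)K_0}\big)+\frac{\pi^2(n+3)}{4r^2}$.

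We allow one of $K_0,K_Z$ to be infinite, meaning that the corresponding assumption is dropped. Set $K:=K_0\wedge K_Z$ and
\begin{gather*}
N_0:=n+2+r\sqrt{(n-1)K_0},\qquad N_Z:=n+2+r\sqrt{(n-1)K}+rz,\\
\lambda(k,N):=\sqrt{\frac2\pi\Big(k+\frac N{r^2}\Big)}+\frac{(4N)^{1/4}}r,\qquad
\Lambda:=\min\big\{\lambda(K_Z,N_Z),\ \lambda(K_0,N_0)+z\big\}.
\end{gather*}
Our main estimate (Theorem \ref{thm:main}) is
\begin{equation}\label{eq:main}
|du|(o)\leq\sqrt{2ab}+\Lambda a.
\end{equation}
It replaces the exponential $C_0$ by a constant which is always strictly smaller and is at most $\frac1{\sqrt2}+\frac{\Lambda r}{2\delta}$ (Corollary \ref{cor:ctt}).

To discuss optimality, let $S$ be the supremum of $|du|(o)$ over all $(M,o,Z,u)$ satisfying \eqref{eq:hyp}, with $n,r,a,b,z,K_0,K_Z$ fixed. When $K_Z=\infty$, which is no loss if $z=0$, let $S^*$ be the same supremum with $M$ restricted to be the simply connected space form of Ricci curvature $-K_0$. We prove the following.
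\begin{enumerate}[(i)]
\item The right-hand side of \eqref{eq:main} is at most an absolute constant times $S$ (Theorem \ref{thm:order}). Moreover, the coefficients $\sqrt2$ of $\sqrt{ab}$, $1$ of $z$, and $\sqrt{2/\pi}$ of both $\sqrt K$ and $\sqrt n/r$ cannot be lowered.
\item For $K_Z=\infty$ we have $S/S^*\to1$, uniformly, as $n+r^2(K_0+z^2+b/a)\to\infty$ (Theorem \ref{thm:asymp}). The limit of $S$ as $r\to\infty$ is found exactly (Proposition \ref{prop:global}).
\item Nevertheless $S>S^*$ if $n\geq4$, $K_0=z=0$ and $br^2/a$ is large (Theorem \ref{thm:counter}).
\end{enumerate}
So the natural conjecture $S=S^*$ holds asymptotically in every regime, but is false. We do not determine the exact value of $S$ for finite parameters, and (iii) leaves open the cases $n=2,3$ and the case of small $br^2/a$.

Some limiting cases of \eqref{eq:main} have been studied before. The inequality $|du|\leq\sqrt{2ab}$ is that of Landau and Hadamard on $\R$, and is due to Timofeev \cite{Ti} on $\R^n$. Under global assumptions, \cite[Section 3.1]{CTT2} gives $\sqrt{8ab/\pi}$ if $K_Z=0$ and $a\sqrt{2K_Z/\pi}$ if $b=0$. Letting $r\to\infty$ in \eqref{eq:main}, for bounded $Z$, sharpens the first bound and recovers the second. For harmonic functions and $\Ric\geq0$, \cite[Theorem 3.1]{CM} gives $a\sqrt{2n+16}/r$, which exceeds $\Lambda a$ in every dimension. For the related Cheng--Yau estimate on surfaces of non-negative curvature, the flat disc is known to be extremal; see \cite{HXY}.

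Our starting point is the reflection coupling of Kendall \cite{Ke} and Cranston \cite{Cr}, in its analytic form as a two-point maximum principle \cite{AC,AX}. That this method needs no bound on $\nabla Z$ goes back to \cite{Cr}. Localization by a conformal factor appears in \cite{TW,CTT}, and the second variation of a weighted length is used for diameter bounds in \cite{SY}.

\subsection{}
A Euclidean calculation shows where the sharp constants come from. Suppose $|u|\leq a$ and $|\Delta u|\leq b$ on all of $\R^n$, with $b>0$. The function
\[
w(s,x')=\tfrac12\big(u(s,x')-u(-s,x')\big)
\]
vanishes at $s=0$ and satisfies $w\leq a$ and $\Delta w\geq-b$. The maximum principle on the slab $0<s<\sqrt{2a/b}$ gives $w\leq\sqrt{2ab}\,s-bs^2/2$, hence $\partial_su(0)\leq\sqrt{2ab}$.

On a manifold one compares $u(x)-u(y)$ with a function of $\rho(x,y)/2$. To localize, we measure the distance from $x$ to $y$ in the metric $\phi^{-2}g$, where $\phi$ is a cut-off function, but leave the operator unchanged. The Hessian of $\phi$ then enters the second variation only through its trace, and no factor depending on $n$ is lost.

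\section{Main results}

Throughout this section \eqref{eq:hyp} is assumed, and $\A$ stands for either $2L$ or $\Delta$.

\subsection{}
Let $h$ be a smooth positive function on an open subset of $B$. For a Lipschitz curve $c$ in this set, running from $y$ to $x$, write
\[
\xi:=\frac12\int_ch,\qquad \bar h:=\frac{h(x)+h(y)}2 .
\]
We parametrize $c$ by arclength on $[0,l]$ and denote its tangent by $T$. Primes on $h$ and $\psi$ denote derivatives along $c$.

\begin{lemma}\label{lem:var}
Suppose a non-constant curve $c$ maximizes $u(x)-u(y)-2f(\xi)$, where $f$ is non-decreasing and is $C^2$ with $f'>0$ near $\xi$. Then, for smooth $\psi$ with $\psi(0)=\psi(l)=1$,
\begin{multline}\label{eq:second}
\Delta u(x)-\Delta u(y)\leq2\bar h^2f''(\xi)\\
+f'(\xi)\int_c\Big((n-1)h\psi'^2+(\psi^2)'h'+\psi^2\big(\Delta h-h\Ric(T,T)\big)\Big).
\end{multline}
Moreover
\begin{equation}\label{eq:first}
Zu(x)-Zu(y)=f'(\xi)\int_c\big(Zh+h\langle\nabla_TZ,T\rangle\big)\leq z\bar hf'(\xi).
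\end{equation}
\end{lemma}

\begin{proof}
The curve minimizes length for $h^2g$, so it is smooth and $\nabla_T(hT)=\nabla h$. In particular $h\nabla_TT=\nabla^\perp h$, the normal part of $\nabla h$. Varying the endpoints shows that $\nabla u=f'hT$ at both of them. Thus $Zu(x)-Zu(y)=f'[\langle Z,hT\rangle]_0^l$, which gives \eqref{eq:first}.

Take an orthonormal normal frame $e_1,\dots,e_{n-1}$ along $c$, parallel for the normal connection. Vary $c$ by $\exp(\epsilon V)$ with $V=\psi e_i$. At $\epsilon=0$ the first two derivatives of the speed are $-Vh/h$ and $\psi'^2-\langle R(V,T)T,V\rangle$. Hence the first variations of $2\xi$ vanish, and its second variations add up to
\[
I:=\int_c\Big((n-1)h\psi'^2+\psi^2\Big(\Delta h-\Hess h(T,T)-\frac{2|\nabla^\perp h|^2}h-h\Ric(T,T)\Big)\Big).
\]
By maximality, $\sum_i[\Hess u(e_i,e_i)]_0^l\leq f'I$. Now $\Hess h(T,T)=h''-|\nabla^\perp h|^2/h$. Integrating $\psi^2h''$ by parts and discarding $-\psi^2|\nabla^\perp h|^2/h$, we see that $I+[h']_0^l$ is at most the integral in \eqref{eq:second}.

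Finally, prolong $c$ smoothly at unit speed and consider $c|_{[-\epsilon,l+\epsilon]}$. Since $\nabla u\perp\nabla_TT$ at the endpoints, maximality gives
\[
[\Hess u(T,T)]_0^l\leq2\bar h^2f''+f'[h']_0^l .
\]
The sum of the two inequalities yields \eqref{eq:second}.
\end{proof}

Let $\eps,\mu>0$. A compactly supported continuous function $\phi\colon B\times[0,t_1]\to[0,1]$ is an \emph{$(\eps,\mu)$-cut-off} for $\A$ if on $\{\phi>0\}$ it is smooth and
\[
|\nabla\phi|\leq\eps,\qquad 2|\nabla\phi|^2-\phi(\A-\partial_t)\phi\leq\mu .
\]
Put $E(s):=(e^{2\eps s}-1)/(2\eps)\geq s$. We consider three cases, each with its own drift $\gamma$:
\begin{enumerate}[(a)]
\item $\A=2L$ and $\gamma(s)=K_Zs+\mu E(s)$;
\item $\A=\Delta$ and $\gamma(s)=z+K_0s+\mu E(s)$;
\item $\A=\Delta$, $\phi$ is independent of $t$, and, with $\kappa:=\sqrt{K_0/(n-1)}$,
\[
\gamma(s)=z+(n-1)\kappa\tanh\kappa s+\big(\mu+(n+1)\kappa\eps\big)E(s).
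\]
\end{enumerate}

\begin{prop}\label{prop:comp}
In any of these cases, let $F\colon(0,\infty)\times[0,t_1]\to[0,\infty)$ be continuous and non-decreasing in $s$. Suppose $\{F<a\}$ is bounded, and that on this set $F$ is $C^2$ with
\begin{equation}\label{eq:barrier}
F_s>0,\qquad F_{ss}+\gamma F_s+b<F_t\leq0 .
\end{equation}
Suppose also that either $F(\cdot,0)\geq a$, or $F$ and $\phi$ are both independent of $t$. Then
\[
\phi(o,t_1)\,|du|(o)\leq\liminf_{s\downarrow0}F(s,t_1)/s .
\]
\end{prop}

\begin{proof}
Set $h=1/\phi\geq1$, so that $(\A-\partial_t)h\leq\mu h^3$. For a curve in $\{\phi(\cdot,t)>0\}$, let $\tilde s\in[-\xi,\xi]$ be arclength for $h^2g$. Since $|d\log h/d\tilde s|\leq\eps$, we have
\[
h\leq\min\{h(y)e^{\eps(\xi+\tilde s)},\,h(x)e^{\eps(\xi-\tilde s)}\}.
\]
Therefore
\begin{equation}\label{eq:h}
h^2\leq\bar h^2e^{2\eps\xi},\qquad
\int_ch^3=\int h^2d\tilde s\leq\frac{2h(x)h(y)e^{2\eps\xi}-h(x)^2-h(y)^2}{2\eps}\leq2\bar h^2E(\xi).
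\end{equation}

We claim that $u(x)-u(y)-2F(\xi,t)\leq0$ for all $t$ and all such non-constant curves. Short geodesics through $o$ then give the result.

Suppose the supremum is positive. Along a maximizing sequence $F<a$, so $\xi$ and the lengths of the curves are bounded. By uniform continuity of $u$ on the support of $\phi$, the distance $\rho(x,y)$ is bounded below. As $\max_ch\leq e^{2\eps\xi}\min_ch\leq 2\xi e^{2\eps\xi}/\rho(x,y)$, the curves stay in a compact subset of $\{\phi>0\}$. By the Arzel\`a--Ascoli theorem and lower semicontinuity of length, the supremum is attained at some $(c,t)$, where $F<a$. Either $t>0$ or nothing depends on $t$, so
\begin{equation}\label{eq:time}
0\leq-2F_t-F_s\int_c\partial_th .
\end{equation}
In cases (a) and (b), combine \eqref{eq:second} for $\psi=1$ with \eqref{eq:first}, \eqref{eq:h} and \eqref{eq:time}, using the equality in \eqref{eq:first} for (a) and the inequality for (b). This gives
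\begin{equation}\label{eq:contra}
-2b\leq2Lu(x)-2Lu(y)\leq2\bar h^2\big(F_{ss}+\gamma(\xi)F_s\big)-2F_t .
\end{equation}

In case (c) take $\psi=\cosh(\kappa\tilde s)/\cosh(\kappa\xi)\leq1$. With dots denoting $d/d\tilde s$,
\[
\int(\dot\psi^2+\kappa^2\psi^2)\,d\tilde s=2\kappa\tanh\kappa\xi,\qquad
\int\dot\psi^2d\tilde s\leq\kappa,\qquad|2\psi\dot\psi|\leq2\kappa .
\]
Thus \eqref{eq:h} yields
\begin{align*}
\int_c\big((n-1)h\psi'^2+K_0h\psi^2\big)&\leq2\bar h^2(n-1)\kappa\big(\tanh\kappa\xi+\eps E(\xi)\big),\\
\int_c\big((\psi^2)'h'+\psi^2\Delta h\big)&\leq2\bar h^2(2\kappa\eps+\mu)E(\xi),
\end{align*}
and \eqref{eq:contra} holds again. Since $\bar h\geq1$, \eqref{eq:barrier} makes the right-hand side of \eqref{eq:contra} less than $-2b$, a contradiction.
\end{proof}

\subsection{}
We next construct barriers and cut-offs. Let $\gamma\geq0$ be continuous and non-decreasing on $[0,\infty)$. Call a $C^2$ bijection $f\colon[0,\ell)\to[0,a)$, with $\ell\leq\infty$, a \emph{profile} if $f'>0$ and $f''+\gamma f'\leq-b$. Let $V_\gamma(a,b)$ be the infimum of $f'(0)$ over all profiles. It is non-decreasing in $\gamma$ and $b$. Writing $\Gamma(s)=\int_0^s\gamma$ and integrating $(e^\Gamma f')'\leq-be^\Gamma$, we find
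\begin{equation}\label{eq:V}
V_\gamma(a,b)=\inf\Big\{p>0:\int_0^\infty e^{-\Gamma(s)}\Big(p-b\int_0^se^{\Gamma}\Big)^+ds\geq a\Big\}.
\end{equation}
Unless $b=0$ and $\gamma\equiv0$, the infimum is attained by a profile with $f''+\gamma f'=-b$ and $f'(\ell)=0$. If $b>0$ then $\ell<\infty$, and we continue this \emph{optimal profile} by the constant $a$. For example, $V_0(a,b)=\sqrt{2ab}$ and $V_z(a,0)=za$.

\begin{lemma}\label{lem:V}
We have $V_{\gamma_1+\gamma_2}(a,b_1+b_2)\leq V_{\gamma_1}(a,b_1)+V_{\gamma_2}(a,b_2)$ and
\[
V_{\mu E}(a,0)\leq a\big(\sqrt{2\mu/\pi}+2\eps/\pi\big).
\]
\end{lemma}

\begin{proof}
Given profiles $f_i$, the functions $P_i=f_i'\circ f_i^{-1}$ satisfy $P_i'\leq-\gamma_i\circ f_i^{-1}-b_i/P_i$. Solve $f'=(P_1+P_2)(f)$ with $f(0)=0$. Then $f^{-1}\leq f_i^{-1}$, so
\[
f''=(P_1'+P_2')(f)\,f'\leq-(\gamma_1+\gamma_2)f'-b_1-b_2 .
\]
This proves the first claim. For the second, put $v=(e^{\eps s}-1)/\eps$. Then $E\leq vv'$, so by Jensen's inequality
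\[
\frac a{V_{\mu E}(a,0)}=\int_0^\infty e^{-\Gamma}ds\geq\int_0^\infty\frac{e^{-\mu v^2/2}}{1+\eps v}\,dv\geq\frac{\sqrt{\pi/(2\mu)}}{1+\eps\sqrt{2/(\pi\mu)}} .\qedhere
\]
\end{proof}

In particular $V_\gamma(a,b)$ is continuous in $b$. Apply Proposition \ref{prop:comp} to the optimal profile for $b'>b$ and let $b'\downarrow b$. For cut-offs independent of $t$ we obtain
\begin{equation}\label{eq:stat}
\phi(o)\,|du|(o)\leq V_\gamma(a,b).
\end{equation}

The cut locus is handled by a standard smoothing. Suppose $f$ is Lipschitz, $|\nabla f|\leq g_1$, and $\A f\leq g_2$ as distributions, with $g_1,g_2$ continuous. On any compact set, $f$ is then a uniform limit of smooth functions satisfying both bounds up to $o(1)$. To see this, cut $f$ off outside the compact set, transplant it to a closed manifold, and apply $P_t=e^{t\A}$. This semigroup commutes with $\A$ and satisfies $|\nabla P_tf|\leq e^{Ct}P_t|\nabla f|$.

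\begin{lemma}\label{lem:cut}
Let $(\A,N)$ be $(\Delta,N_0)$ or $(2L,N_Z)$, with $N<\infty$, and let $0<\theta\leq1$. There are cut-offs for $\A$, independent of $t$, for which $(\phi(o),\eps,\mu)$ is arbitrarily close to
\[
\Big(1,\ \frac2{\theta r},\ \frac1{r^2}\max\Big\{\frac{2N}{2-\theta},\frac8{\theta^2}\Big\}\Big).
\]
\end{lemma}

\begin{proof}
Write $\rho=\rho(o,\cdot)$. We first check that $\A\rho^2\leq2N$. This is the Laplacian comparison theorem unless $\A=2L$ and $K=K_Z$. In that case we argue as in \cite{WW}. Put $K=(n-1)k^2$ and use $\psi(s)=\sinh ks/\sinh k\rho$ (or $s/\rho$ if $k=0$) in the index form:
\[
\Delta\rho\leq\int_0^\rho\big((n-1)\psi'^2+K\psi^2-\psi^2\langle2Z,T\rangle'\big)\,ds\leq(n-1)k\coth k\rho-2Z\rho+z .
\]
Hence $2L\rho^2\leq2N_Z$, and as usual this extends across the cut locus as a distribution.

By scaling assume $r=1$. Put $\chi=1-\rho^2$ and define $\phi\in[0,1]$ by $(1-\theta)\phi^2+\theta\phi=\chi$. With $D:=(2-\theta)\phi+\theta(1-\phi)$ we have $|\nabla\phi|=|\nabla\chi|/D\leq2/\theta$ and
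\[
|\nabla\chi|^2\leq4(1-\chi)=4(1-\phi)\big(1+(1-\theta)\phi\big)\leq2(1-\phi)(D+\theta)/\theta .
\]
Since $(D+\theta)(3D-\theta)\leq4D^2$, it follows that
\[
2|\nabla\phi|^2-\phi\A\phi=-\frac{\phi\A\chi}D+\frac{3D-\theta}{D^3}|\nabla\chi|^2
\leq\frac{2N\phi+8(1-\phi)/\theta}{(2-\theta)\phi+\theta(1-\phi)} .
\]
The last quotient is at most the stated maximum. To obtain genuine cut-offs, perform this calculation with a slightly smaller radius and a smooth approximation of $\chi$ from below.
\end{proof}

\begin{thm}\label{thm:main}
Suppose \eqref{eq:hyp} holds with $K_0\wedge K_Z<\infty$. Then $|du|(o)\leq\sqrt{2ab}+\Lambda a$.
\end{thm}

\begin{proof}
Let $(k,N)=(K_Z,N_Z)$ in case (a) and $(k,N)=(K_0,N_0)$ in case (b). As $N\geq4$, we may take $\theta=\sqrt2N^{-1/4}$ in Lemma \ref{lem:cut}. The limiting values are then $r\eps=\sqrt2N^{1/4}$ and $r^2\mu=2N/(2-\theta)$, because $\theta^2(2-\theta)\leq1$. By convexity, $\sqrt{2/(2-\theta)}\leq1+(\sqrt2-1)\theta$, so $r\sqrt\mu\leq\sqrt N+(2-\sqrt2)N^{1/4}$. Lemma \ref{lem:V} gives
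\[
\frac{V_{(k+\mu)E}(a,0)}a\leq\sqrt{\frac2\pi\Big(k+\frac N{r^2}\Big)}
+\Big(\sqrt{\tfrac2\pi}\,(2-\sqrt2)+\tfrac{2\sqrt2}\pi\Big)\frac{N^{1/4}}r\leq\lambda(k,N),
\]
the numerical coefficient being less than $1.37$. We have $\gamma\leq(k+\mu)E$ in case (a) and $\gamma\leq z+(k+\mu)E$ in case (b). The theorem now follows from \eqref{eq:stat} and the subadditivity of $V$.
\end{proof}

\subsection{}
In the form used in \cite{CTT}, the theorem reads as follows.

\begin{cor}\label{cor:ctt}
Let $D_0\subset D$ be relatively compact domains with $r=\rho(D_0,\partial D)>0$, and suppose the bounds on $Z$, $\Ric$ and $\Ric^Z$ in \eqref{eq:hyp} hold on $D$. Then for $u\in C^2(D)$ and $\delta>0$,
\[
\sup_{D_0}|du|\leq C\Big(\frac{2\delta}r\sup_D|u|+\frac r{2\delta}\sup_D|2Lu|\Big),\qquad
C:=\frac{\Lambda r}{4\delta}+\sqrt{\frac12+\Big(\frac{\Lambda r}{4\delta}\Big)^2}.
\]
Moreover $C<C_0$ for all values of the parameters.
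\end{cor}

\begin{proof}
Put $t=r^2/(4\delta^2)$, so that $C-1/(2C)=\Lambda\sqrt t$. The estimate follows from Theorem \ref{thm:main} and $\sqrt{2ab}\leq a/(2C\sqrt t)+Cb\sqrt t$.

For the comparison, $n\geq2$ gives $c_0r^2\geq\frac32N_Z+6$. Using $(x+y)^2\leq\frac{3\pi}4x^2+\frac74y^2$, we get
\[
r^2\Lambda^2\leq\tfrac32(K_Zr^2+N_Z)+\tfrac72\sqrt{N_Z}<\tfrac32(K_Zr^2+N_Z)+\tfrac34N_Z+9\leq\tfrac32(c_0+K_Z)r^2 .
\]
With $x=(c_0+K_Z)t$ we have $C_0=e^{x/2}$. Hence $C_0-1/(2C_0)\geq\frac12+\frac34x\geq\sqrt{3x/2}>\Lambda\sqrt t$.
\end{proof}

\section{Optimality}

\subsection{}
It is convenient to allow examples which are not quite smooth.

\begin{lemma}\label{lem:weak}
Suppose $M$ is non-compact, $u\in W^{2,p}$ for some $p>n$ on a neighbourhood of $\overline B$, and \eqref{eq:hyp} holds almost everywhere there. If $K_Z=\infty$, allow $Z$ to be merely measurable. Then $|du|(o)\leq S$. If $K_Z=\infty$ and $M$ is the space form, then $|du|(o)\leq S^*$.
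\end{lemma}

\begin{proof}
Approximate $2Lu$, and $Z$ if necessary, almost everywhere by smooth $f_j$ and $Z_j$ obeying the same bounds. On a smooth domain containing $\overline B$, solve $(\Delta+2Z_j)u_j=f_j$ with the boundary values of $u$. By $L^p$-theory, $u_j\to u$ in $C^1$. So $(1-o(1))u_j$ is admissible.
\end{proof}

Let $\kappa=\sqrt{K_0/(n-1)}$. The metric of the space form is $ds^2+\cosh^2(\kappa s)g_H$, where $s$ is the signed distance to a totally geodesic hyperplane $H\ni o$. Put
\[
\gamma_*(s):=z+(n-1)\kappa\tanh\kappa s,\qquad 2Z_*:=z\sgn(s)\nabla s .
\]

\begin{prop}\label{prop:global}
If $K_Z=\infty$, then, with $V$ given by \eqref{eq:V},
\[
V_{\gamma_*}(a,b)\leq S^*\leq S\leq V_{\gamma_*}(a,b)+3a\sqrt{N_0}/r .
\]
Moreover $V_{\gamma_*}(a,b)\geq\max\{\sqrt{2ab},\,za,\,\frac2\pi\sqrt{K_0}\,a\}$.
\end{prop}

\begin{proof}
For the lower bound take $Z=Z_*$ and $u=\sgn(s)f(|s|)$, where $f$ is the optimal profile. For the upper bound use \eqref{eq:stat} in case (c), with $\theta=1$ in Lemma \ref{lem:cut}. In the limit $\eps=2/r$ and $\mu+(n+1)\kappa\eps\leq8N_0/r^2$. By Lemma \ref{lem:V} the error is at most $(4\sqrt{N_0/\pi}+4/\pi)a/r\leq3a\sqrt{N_0}/r$. The last assertion follows from the monotonicity of $V$ and $(n-1)\kappa\tanh\kappa s\geq\sqrt{K_0}\tanh(\sqrt{K_0}\,s)$.
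\end{proof}

\begin{thm}\label{thm:order}
There is an absolute constant $c>0$ such that $S\geq c\,(\sqrt{2ab}+\Lambda a)$ for all values of the parameters.
\end{thm}

\begin{proof}
The examples of Proposition \ref{prop:global}, with $Z=0$ and Ricci curvature $-K$, give $S\geq\max\{\sqrt{2ab},\frac2\pi\sqrt Ka\}$. Put $\nu=z\wedge\sqrt{K_Z}$. We add three solutions of $Lu=0$ on the Euclidean ball centred at $0$.
\begin{itemize}
\item For $Z=0$, the Poisson integral of $a\sgn x_1$ has
\begin{equation}\label{eq:eucl}
|du|(0)=\frac{2\,\Gamma(\frac n2+1)}{\sqrt\pi\,\Gamma(\frac{n+1}2)}\,\frac ar\geq\sqrt{\frac{2n}\pi}\,\frac ar,
\end{equation}
where $\Gamma$ is now Euler's function.
\item For $2Z=\nu\tanh(\nu x_1)\partial_1$, the function $\frac{2a}\pi\arctan\sinh(\nu x_1)$ has $|du|(0)=2\nu a/\pi$.
\item For $2Z=z\partial_2$, the function $a\erf\big(\sqrt z\operatorname{Im}\sqrt{r-x_2+ix_1}\big)$ has $|du|(0)=a\sqrt{z/(\pi r)}$.
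\end{itemize}
It remains to show that $\Lambda=O(m)$, where $m:=\max\{\sqrt K,\sqrt n/r,\nu,\sqrt{z/r}\}$. Note that $N_Z/r^2\leq4m^2$ and $(4N)^{1/4}\leq\sqrt N$. If $K_Z\leq K_0$ or $\sqrt{K_Z}\leq z$, then $\sqrt{K_Z}\leq m$, so $\lambda(K_Z,N_Z)=O(m)$. Otherwise $K=K_0$ and $\nu=z$, so $\lambda(K_0,N_0)+z=O(m)$.
\end{proof}

These examples also show that the leading coefficients in \eqref{eq:main} are sharp. For $\sqrt{2ab}$ and $za$, let $r\to\infty$ in Proposition \ref{prop:global}. For $\sqrt n/r$, use \eqref{eq:eucl}. For $\sqrt K$, note that if $z=0$ then $V_{\gamma_*}(a,0)\to a\sqrt{2K_0/\pi}$ as $n\to\infty$.

\subsection{}
When several terms in \eqref{eq:main} are of the same size, adding them loses a constant factor. Time-dependent cut-offs remove this loss.

\begin{thm}\label{thm:asymp}
For every $\eta>0$ there is $R$, depending only on $\eta$, such that if $K_Z=\infty$ and $n+r^2(K_0+z^2+b/a)\geq R$, then $S^*\leq S\leq(1+\eta)S^*$.
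\end{thm}

\begin{proof}
Normalize $a=1$ and put $\Theta=K_0+z^2+b$. Consider any sequence of parameters with $n+r^2\Theta\to\infty$. It suffices to show that $S/S^*\to1$ along a subsequence.

If $r^2\Theta/n\to\infty$, then $N_0/(r^2\Theta)\to0$ and Proposition \ref{prop:global} applies. So we may assume that $r^2\Theta/n$ is bounded, which forces $n\to\infty$. After rescaling and passing to a subsequence, $r^2=n-1$ and $(K_0,z,b)\to(\bar K,\bar z,\bar b)$. By Theorem \ref{thm:main} and \eqref{eq:eucl}, $S$ is bounded above and away from zero. We must therefore prove $\limsup S\leq\liminf S^*$.

Put $\bar\gamma(s)=\bar z+\bar Ks$ and $\tau(s)=K_0^{-1}\log\cosh\kappa s$, read as $s^2/(2n-2)$ if $K_0=0$. Both $\tau(r)$ and $\tau(r+1)$ converge to the same $t_*>0$, and
\begin{equation}\label{eq:tau}
0\leq\tau'\leq\frac s{n-1},\qquad0\leq\tau''\leq\frac1{n-1},\qquad(n-1)\kappa\coth(\kappa s)\,\tau'=1 .
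\end{equation}
Fix $\eta\in(0,1)$ and a smooth $\beta\colon\R\to[0,\bar b+\eta]$ with $\beta=\bar b+\eta$ on $(-\infty,1]$ and $\beta(1+\eta)=0$. Let $F$ be the bounded solution on $s,t>0$ of
\[
F_t=F_{ss}+\bar\gamma F_s+\beta(F),\qquad F(0,t)=0,\qquad F(s,0)=1+\eta .
\]
It is smooth for $s\geq0$, $t>0$. Comparison gives
\begin{equation}\label{eq:erf}
(1+\eta)\erf\big(s/(2\sqrt t)\big)\leq F\leq1+\eta,
\end{equation}
and comparison with time translates gives $F_t\leq0$. Hence $F_{ss}+\bar\gamma F_s\leq0$. Together with \eqref{eq:erf}, this shows that $F$ is non-decreasing and concave in $s$, with $F_s>0$ where $F<1$.

\emph{Upper bound.} Fix $0<t_1<t_*$. Take a smooth non-increasing $\Phi$ equal to $1$ near $(-\infty,t_1]$ and to $0$ near $[t_*,\infty)$. By \eqref{eq:tau}, on any admissible ball $|\nabla\tau(\rho)|^2\leq1/(n-1)$ and $\Delta\tau(\rho)\leq1+1/(n-1)$. So, after smoothing $\tau(\rho)$, the function $\phi=\Phi(\tau(\rho)+t)$ is a cut-off for $\Delta$ with $\phi(o,t_1)=1$ and $\eps^2,\mu=O(1/n)$. The drift $\gamma$ of case (b) thus tends to $\bar\gamma$ locally uniformly.

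Put $\varphi(s)=s+\eta(1-e^{-s})$ and $\tilde F(s,t)=F(\varphi(s),t)$. On the bounded set $\{\tilde F<1,\ t\leq t_1\}$ we eventually have $\varphi''+\gamma\varphi'\leq\bar\gamma(\varphi)\varphi'^2$. As $\varphi'\geq1$, it follows that
\[
\tilde F_{ss}+\gamma\tilde F_s\leq\varphi'^2(\tilde F_t-\bar b-\eta)<\tilde F_t-b .
\]
Applying Proposition \ref{prop:comp} and then letting $t_1\uparrow t_*$ gives $\limsup S\leq(1+\eta)F_s(0,t_*)$.

\emph{Lower bound.} Fix $t_2>t_*$ and restrict $t$ to $[(t_2-t_*)/2,t_2]$. By \eqref{eq:erf} and concavity, $s(1+\eta-F)$ and $F_s$ tend to $0$ uniformly as $s\to\infty$. Cutting off $1+\eta-F$ far from $s=0$, we obtain a function $f$, equal to $1+\eta$ for large $s$, with $|f_{ss}+\bar\gamma f_s-f_t|\leq\bar b+2\eta$. Extend $f$ oddly in $s$.

On the space form take $Z=Z_*$, and let $y$ be the distance from $o$ to the projection of a point on $H$. The function $w=f(s,t_2-\tau(y))$ is $C^{1,1}$ on $B(o,r+1)$. For $s>0$,
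\[
2Lw=f_{ss}+\gamma_*f_s+\cosh^{-2}(\kappa s)\big(f_{tt}\,\tau'(y)^2-f_t\,\Delta_H\tau(y)\big).
\]
Here $\gamma_*\to\bar\gamma$ locally uniformly and $\kappa\to0$, while $\tau'(y)\to0$ and $\Delta_H\tau(y)\to1$ uniformly by \eqref{eq:tau}. So eventually $|2Lw|\leq b+3\eta$.

Solve $Lw_1=\frac{3\eta}{b+3\eta}Lw$ on $B(o,r+1)$ with zero boundary values. For large $n$ we have $2L\rho^2\geq n$, so the maximum principle gives $|w_1|\leq4\eta$. Theorem \ref{thm:main} and Lemma \ref{lem:weak} then give $|dw_1|(o)\leq C\eta$, with $C$ depending only on $\bar K$ and $\bar z$. Apply Lemma \ref{lem:weak} to $(w-w_1)/(1+5\eta)$ and let $t_2\downarrow t_*$. This yields
\[
\liminf S^*\geq\frac{F_s(0,t_*)-C\eta}{1+5\eta}.
\]
Combining the two bounds and letting $\eta\to0$ completes the proof.
\end{proof}

\section{Failure of exact comparison}

\subsection{}
Let $n\geq4$, $K_0=z=0$, $a=r=1$ and $b>128Q^2$, where $Q:=3n+4$. Put $m=n-2$. Write points of $\R^n$ as $X=(x,y\omega)$, with $x\in\R$, $y\geq0$ and $\omega\in\mathbb S^m$. In this section $B$ is the Euclidean unit ball and $\Sigma=B\cap\{x=0\}$.

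Let $U$ be the largest function on $B\cap\{x>0\}$ with $U\leq1$, $\Delta U\geq-b$ and boundary values at most $0$ on $\Sigma$. Extend it oddly in $x$. This is a classical obstacle problem (see \cite{Fr}). The solution depends only on $(x,y)$ and belongs to $C^{1,1}_{\rm loc}(B)$. It is $C^1$ up to the open hemispheres, where it equals $\pm1$, and
\[
\Delta U=-b\sgn(x)1_G,\qquad G:=\{X\in B:|U|<1\}.
\]
For $x>0$, the odd part of any admissible function lies below $U$. Hence
\[
S^*\leq p:=\partial_xU(0).
\]

We need two properties of $G$. First, comparison with $1-((1-x/\ell)^+)^2$ shows that $G\subset\{|x|<\ell\}$, where $\ell:=\sqrt{2/b}<1/(8Q)$. Second, maximality gives $U(e+\theta(X-e))\leq U(X)$ for $x>0$, $e\in\Sigma$ and $0<\theta<1$. So $G$ is star-shaped with respect to every point of $\Sigma$. It follows that $\overline G\subset\theta G$ for $\theta>1$, and that $G$ has an exterior cone at each boundary point.

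Let $v$ be the $x$-derivative of the Green function of $G$ with respect to its pole, taken at $0$. Then $v$ is axially symmetric, odd in $x$, and harmonic in $G\setminus\{0\}$. It vanishes on $\partial G$ and is positive for $x>0$. If $R$ is bounded, $-\Delta w=R$ in $G$ and $w|_{\partial G}=0$, then
\begin{equation}\label{eq:dipole}
\partial_xw(0)=\int_GvR .
\end{equation}

\begin{lemma}\label{lem:point}
There is $\alpha\in I:=[\pi/3,5\pi/12]$ with the following properties. The maximum $H(\alpha)$ of $x\cos\alpha+y\sin\alpha$ over $\overline G$ exceeds $\sin\alpha$ and is attained at a single point $P$ of the $(x,y)$-plane. This point lies in $B$. Near $P$ the boundary $\partial G$ is smooth, $U$ is smooth up to it, and its meridian has curvature $k>Q$ at $P$.
\end{lemma}

\begin{proof}
Let $\alpha\in I$, and let $U_0$ be the Poisson integral of $\sgn x$. For $x>0$ we have $U\leq U_0+b(1-|X|^2)/(2n)$. Since $U_0$ stays away from $1$ under non-tangential approach to the equator, the points $(x,y)=(t,1-\frac t2\cot\alpha)$ lie in $G$ for small $t>0$. Thus $H(\alpha)>\sin\alpha$, and every maximum point $P$ lies in the square $(0,\ell]\times[1-\ell,1]$.

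Suppose $|P|=1$. Place $P$ in the plane of $e_1,e_2$ and put $\nu=e_1\cos\alpha+e_2\sin\alpha$. Then $\nu\neq\pm P$, as $\ell<\cos\alpha$. So $G$ lies in the wedge
\[
\{\langle X-P,\nu\rangle<0\}\cap\{\langle X-P,P\rangle<0\},
\]
whose opening is less than $\pi$. Let $Y=X_2\partial_1-X_1\partial_2$. Near $P$ the function $YU$ is harmonic in $G$ and vanishes on $\partial G$. Comparison in the wedge gives $|YU|=O(|X-P|^{1+\varsigma})$ for some $\varsigma>0$. The flow of $Y$ preserves $B$ and carries $X$, in time $O(|X-P|)$, into $\{\langle X-P,\nu\rangle\geq0\}$, where $U=1$. Hence $1-U=O(|X-P|^{2+\varsigma})$.

On the other hand, take $X'\in G$ near $P$ and $d$ small. The function $1-U-b|X-X'|^2/(2n)$ is harmonic in $G\cap B(X',d)$, positive at $X'$, and negative on $\partial G$. So $\sup_{G\cap B(X',d)}(1-U)\geq bd^2/(2n)$. Letting $X'\to P$ and then $d\to0$ gives a contradiction.

Thus $P\in B$, and the contact set $\{U=1\}$ contains a half-ball centred at $P$. Near a point where the contact set has positive density, the free boundary is smooth and the solution is smooth up to it, by the theorems of Caffarelli \cite{Ca} and Kinderlehrer--Nirenberg \cite{KN}.

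Finally, $H$ is the support function of a planar convex set. The measure $H+H''$ assigns to $I$ the length of the boundary arc with normals in $I$. This arc is monotone and lies in the square above, so its length is at most $2\ell$. Hence at some interior point $\alpha$ of $I$ the function $H$ is twice differentiable with $H+H''<8\ell$. For this $\alpha$ the maximum point is unique. The meridian touches the convex set from inside there, so $k>1/(8\ell)>Q$.
\end{proof}

Let $(\sigma,t)$ be Cartesian coordinates in the $(x,y)$-plane centred at $P$, with $\sigma=x\cos\alpha+y\sin\alpha-H(\alpha)$. For small $\delta>0$, take a smooth convex function $q_0\geq0$ vanishing precisely on $(-\infty,-\delta]$. Define $q(\sigma)=e^{Q\sigma}q_0(\sigma)$, and define $\beta(\sigma)$ by $m\beta'=q'-Qq$ and $\beta(-\delta)=0$. Then
\begin{equation}\label{eq:q}
0\leq m\beta'\leq q',\qquad q''\geq Qq' .
\end{equation}

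\begin{lemma}\label{lem:gain}
Put $R_1:=2q(U_{tt}+my_tU_t/y)-QqU_\sigma$. If $\delta$ is small, then $J:=\int_GvR_1>0$.
\end{lemma}

\begin{proof}
Only a small neighbourhood of $P$ contributes. Integrating by parts in $t$,
\[
J=|\mathbb S^m|\int_{-\delta}^0q(\sigma)\int(-2v_tU_t-QvU_\sigma)\,y^m\,dt\,d\sigma .
\]
Near $P$ we have $G=\{d>0\}$, where $d=\varphi(t)-\sigma$ and $\varphi(t)=-kt^2/2+O(t^3)$. The functions $(1-U)/d^2$ and $v/d$ are smooth up to $\partial G$. Their values at $P$ are $b/2$ and, by Hopf's lemma, some $c>0$. On the slice $\sigma=-\zeta$ we have $t=O(\zeta^{1/2})$ and $d=O(\zeta)$, so
\[
-2v_tU_t-QvU_\sigma=bc\,(2k^2t^2d-Qd^2)+O(\zeta^{5/2}).
\]
Substituting $t=\sqrt{2\zeta/k}\,t'$, we find that the inner integral equals
\[
\tfrac{16}{15}\,bc\,y(P)^m\sqrt{2/k}\,(k-Q)\,\zeta^{5/2}+O(\zeta^3).
\]
This is positive for small $\zeta$.
\end{proof}

\subsection{}
We now realize $R_1$ by a perturbation of the metric. Fix $\delta$ small and $r'>1$ close to $1$, and set
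\[
B'=B(0,r'),\quad \mathcal C=\overline{B'}\cap\{\sigma\geq-\delta\},\quad
\mathcal E=(\overline G\cap\partial B)\cup\{x=0,\ 1\leq y\leq r'\}.
\]
By Lemma \ref{lem:point} we can arrange that $\sigma<-\delta$ on $\mathcal E\cup\{0\}$. We can also arrange that $\mathcal C\subset\{x>0,\ y>1/3\}$, since the cap $\{x\cos\alpha+y\sin\alpha>\sin\alpha\}$ of $\overline B$ lies in $\{x>0,\ y\geq1/2\}$.

Let $\chi$ be smooth and non-increasing, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $A>0$, $0<\eta<1/3$ and small $\epsilon>0$, define a smooth metric on $B'$ by
\[
g_\epsilon=dx^2+\big(1-\epsilon A\chi(y/\eta)\big)^2dy^2+(e^{-2\epsilon q}-1)\,dt^2+W^2g_{\mathbb S^m},\qquad W=(1-\epsilon A)\,y\,e^{\epsilon\beta}.
\]

\begin{lemma}\label{lem:ric}
There is $A$, independent of $\eta$, such that $g_\epsilon$ has non-negative Ricci curvature for all small $\epsilon$.
\end{lemma}

\begin{proof}
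Put $\hat y=\int_0^y(1-\epsilon A\chi(s/\eta))\,ds$. Off $\mathcal C$ the metric is $dx^2+d\hat y^2+W^2g_{\mathbb S^m}$, and $dW/d\hat y$ decreases from $1$ to $1-\epsilon A$. So the sectional curvature is non-negative there.

On $\mathcal C$ the metric is a warped product over $g_2=d\sigma^2+e^{-2\epsilon q}dt^2$, whose Gauss curvature is $\epsilon q''-\epsilon^2q'^2$. The mixed Ricci components vanish, and the horizontal part is $(\epsilon q''-\epsilon^2q'^2)g_2-m\Hess W/W$. In the orthonormal frame along $\partial_\sigma,\partial_t$ this equals
\[
\epsilon\begin{pmatrix}Qq'-2m\beta'y_\sigma/y&-m(\beta'+q')y_t/y\\-m(\beta'+q')y_t/y&q''+mq'y_\sigma/y\end{pmatrix}+O(\epsilon^2q').
\]
Use \eqref{eq:q}, $y>1/3$ and $y_\sigma=\sin\alpha>0$. The diagonal entries of the matrix are at least $(Q-6)q'=(3n-2)q'$, and the others are at most $(3n-3)q'$ in modulus. So the horizontal part is non-negative for small $\epsilon$.

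The vertical Ricci curvature is
\[
-\frac{\Delta_{g_2}W}W+(m-1)\frac{1-|\nabla W|^2}{W^2}\geq\epsilon\Big(\frac{2(m-1)A}{y^2}-C\Big)+O(\epsilon^2),
\]
with $C$ independent of $A$ and $\eta$. Since $m\geq2$, it is positive for large $A$ and small $\epsilon$.
\end{proof}

\begin{thm}\label{thm:counter}
Suppose $n\geq4$, $K_0=z=0$ and $br^2>128(3n+4)^2a$. Then $S>S^*$.
\end{thm}

\begin{proof}
By scaling we are in the situation above. Extend $U$ by $\sgn x$ to $\mathcal O=B'\setminus\mathcal E$, where it is locally $C^{1,1}$. Write $\Delta_\epsilon$ for the Laplacian of $g_\epsilon$, and define $R_\epsilon$ by $\Delta_\epsilon U=\Delta U+\epsilon R_\epsilon$. On $\mathcal C$, for functions of $(\sigma,t)$,
\[
\Delta_\epsilon=\partial_\sigma^2+(my_\sigma/y-\epsilon Qq)\,\partial_\sigma+e^{2\epsilon q}\big(\partial_t^2+(my_t/y)\,\partial_t\big).
\]
So $R_\epsilon$ is supported in a fixed compact subset of $\overline G\cap B$, and $R_\epsilon\to R:=R_1+R_2$ in $L^\infty$, where
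\[
R_2=2A\chi(y/\eta)\,(U_{yy}+mU_y/y)+A\chi'(y/\eta)\,U_y/\eta .
\]
Since $U_y=O(y)$, the function $R_2$ is bounded independently of $\eta$, and it is supported in $\{y\leq\eta\}$. We can therefore fix $\eta$ so small that $\int_GvR>J/2$ and $2p(A+1)\eta<J/2$.

\emph{The competitor.} For $1\leq\theta<r'$, solve $-\Delta w^\theta=R$ in $\theta G$ with zero boundary values, and extend $w^\theta$ by zero. These functions are continuous by the exterior cone condition. Rescaling to $G$ shows that, as $\theta\downarrow1$, we have $w^\theta\to w^1$ uniformly, and in $C^1$ near $0$. In view of \eqref{eq:dipole}, we can fix $\theta>1$ with $\partial_xw^\theta(0)>J/2$ and $|w^\theta|<\eta$ outside $G$.

Solve $-\Delta_\epsilon w_\epsilon=R_\epsilon$ in $\theta G$ with zero boundary values. Then $w_\epsilon\to w^\theta$ in $C^1_{\rm loc}(\theta G)$. Choose $\vartheta\in C_c^\infty(\theta G;[0,1])$ equal to $1$ near $\overline G$, and put
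\[
u_\epsilon=U+\epsilon\vartheta w_\epsilon\quad\text{on }\mathcal O .
\]
Near $\overline G$ we have $\Delta_\epsilon u_\epsilon=\Delta U$. Elsewhere $U$ is locally constant and $\Delta_\epsilon u_\epsilon=O(\epsilon)$. Furthermore, $|U|$ is bounded away from $1$ on the compact subset $\{|w^\theta|\geq\eta\}$ of $G$. Hence, for small $\epsilon$,
\begin{equation}\label{eq:comp}
|\Delta_\epsilon u_\epsilon|\leq b,\qquad|u_\epsilon|\leq1+2\epsilon\eta,\qquad|du_\epsilon|(0)\geq p+\epsilon J/2 .
\end{equation}

\emph{The ball.} The function $\sigma$ is convex on $\R^n$, so the segments from $0$ to $\mathcal E$ miss $\mathcal C$. By compactness there is $c>0$ such that every path from $0$ which reaches $\partial B'$, or reaches $\mathcal E$ through $\mathcal C$, has Euclidean length at least $1+c$. Its $g_\epsilon$-length then exceeds $1$ for small $\epsilon$. Off $\mathcal C$ we have $g_\epsilon\geq dx^2+d\hat y^2$ and $|\hat y-y|\leq\epsilon A\eta$. So every other path from $0$ to $\mathcal E$ has $g_\epsilon$-length at least $1-\epsilon A\eta$. The closed $g_\epsilon$-ball of radius $r_\epsilon=1-2\epsilon A\eta$ about $0$ is therefore a compact subset of $\mathcal O$.

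Extend $r_\epsilon^{-2}g_\epsilon$ from a neighbourhood of this ball to a complete metric on $\R^n$. By \eqref{eq:comp} and Lemmas \ref{lem:ric} and \ref{lem:weak},
\[
S\geq\frac{(p+\epsilon J/2)(1-2\epsilon A\eta)}{1+2\epsilon\eta}.
\]
By the choice of $\eta$, this exceeds $p\geq S^*$ for small $\epsilon$.
\end{proof}

\end{document}
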